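\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bW}{\beta_{\mathsf{WPI}}}
\newcommand{\bP}{\beta_{\mathsf{PI}}}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\wn}[1]{\lVert #1\rVert_{\psi}}

\title{A Short Proof of the Convergence of Langevin Monte Carlo\\
under a Weak Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

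\begin{document}
\maketitle

\begin{abstract}
Langevin Monte Carlo (LMC) converges in R\'enyi divergence when the target
satisfies a weak Poincar\'e inequality and its potential has a H\"older
continuous gradient. This is the main theorem of Mousavi-Hosseini, Farghly, He,
Balasubramanian and Erdogdu~\cite{MFH}. Their proof analyzes the Langevin
diffusion and then imports a Girsanov estimate built on an auxiliary target. We
give a self-contained proof that uses no diffusion, no semigroup theory and no
stochastic calculus. Two elementary Gaussian identities yield a dissipation
inequality for the R\'enyi divergence along LMC itself, under smoothness alone.
Applying it at two orders, together with one truncation, proves the theorem for
the full range of parameters. The constants are explicit, and the two correction
terms in the original iteration bound disappear.
\end{abstract}

\section{Introduction}
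Let $\pi\propto\exp(-V)$ be a probability density on $\R^d$ from which we wish
to draw samples. Langevin Monte Carlo does so by iterating
\begin{equation}\label{eq:lmc}
x_{k+1}=x_k-h\nabla V(x_k)+\sqrt{2h}\,\xi_k,\tag{LMC}
\end{equation}
with a step size $h>0$ and independent standard Gaussian vectors $\xi_k$. This
is the Euler scheme of the Langevin diffusion
$\D X_t=-\nabla V(X_t)\,\D t+\sqrt2\,\D B_t$, which leaves $\pi$ invariant.

Vempala and Wibisono~\cite{VW} showed that a log-Sobolev inequality (LSI) and a
Lipschitz gradient suffice for LMC to converge. They interpolate between the
iterates and differentiate the divergence along the interpolation. Chewi,
Erdogdu, Li, Shen and Zhang~\cite{CEL} carried this method over to R\'enyi
divergence, under an LSI or log-concavity. They noted that their version of it
does not reach weaker functional inequalities and weaker smoothness, and they
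treated those cases by Girsanov's theorem. Mousavi-Hosseini et
al.~\cite[Theorem~4]{MFH} then obtained a guarantee under a weak Poincar\'e
inequality (WPI), which allows targets as heavy-tailed as the Cauchy
distribution.

The only proof of that theorem known to us has three parts. The first is a
R\'enyi convergence theorem for the diffusion. For unbounded initial density
ratios, it relies on both directions of the equivalence between WPIs and
semigroup decay~\cite{RW}, and on an $L^p$ decay estimate~\cite{CCG}. The second
is the discretization bound of~\cite{CEL}. It combines Girsanov's theorem with
tail bounds for the path of the diffusion, obtained by comparison with the
diffusion of a modified target $\hat\pi$. The third is a weak triangle
inequality that joins the other two. This suggests a question:
\emph{Can the theorem be proved directly, by differentiating the divergence
along the algorithm?}

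We show that it can. The contributions are the following.
\begin{itemize}[leftmargin=.2in]
\item We prove a dissipation inequality for the R\'enyi divergence along LMC
that assumes only a H\"older gradient and a small step size
(Proposition~\ref{prop:diss}). Its proof is a one-step Gaussian calculation, and
it replaces the whole comparison with the diffusion.
\item We deduce \cite[Theorem~4]{MFH} in a slightly stronger form
(Theorem~\ref{thm:main}). The dissipation inequality at a high order controls
the upper tail of the density ratio. We can therefore truncate the ratio, apply
the WPI as given, and integrate the same inequality at the order of interest. No
result from the sampling or semigroup literature is used.
\item Under a Poincar\'e inequality, the same argument gives an iteration count
linear in the initial divergence, and a guarantee that persists for all later
iterates (Corollary~\ref{cor:pi}).
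\end{itemize}

\noindent\textbf{More related work.}
Several ingredients of the proof are borrowed. The interpolation, the lower
bound on the variance of a power of the density ratio, and the resulting two
phases of decay come from~\cite{VW}. From~\cite{CEL} we take the idea of reading
the R\'enyi error term as an expectation under a tilted law, and of absorbing
part of it into the Fisher information. In their analysis under an LSI, the
tilted noise is bounded using that inequality, and the tilted drift using the
Lipschitz continuity of $\nabla V$. We replace these two steps by Gaussian
integration by parts and by Tweedie's formula~\cite{Efr}, respectively.

Integration by parts against the Gaussian transition kernel appears in the KL
analysis of~\cite{MFWB}. Closest to our use of it is the work of Xin and
Zhang~\cite[Lemma~4.2 and Appendix~B]{XZ}, who integrate by parts with the
density-ratio weight, and we claim no priority for this device. They bound
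density ratios of the stationary Euler scheme for a strongly convex potential
with Lipschitz gradient, and close their estimate with an LSI. A KL analogue of
Proposition~\ref{prop:diss} underlies the Fisher information guarantees
of~\cite{BCE}. Finally, truncation and changes of the remainder norm are
familiar in the theory of WPIs; see~\cite{RW,Zit,CCG}.

\medskip
\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm and $\mu_k$ for the law of $x_k$, and
we identify measures with their Lebesgue densities. For a probability density
$\nu$, the ratio $f=\nu/\pi$, and $1<p<\infty$, the R\'enyi divergence and the
R\'enyi Fisher information are
\[
R_p(\nu\mmid\pi)\coloneqq\frac{\ln\E_\pi[f^p]}{p-1},\qquad
I_p(\nu\mmid\pi)\coloneqq\frac{\E_\pi[f^p\,|\nabla\ln f|^2]}{\E_\pi[f^p]}.
\]
Also $R_\infty(\nu\mmid\pi)\coloneqq\ln\|f\|_{L^\infty(\pi)}$. Jensen's
inequality shows that $R_p$ is non-negative and non-decreasing in $p$.

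\section{Weak Poincar\'e Inequalities and R\'enyi Dissipation}\label{sec:wpi}
The functional inequality we assume is due to R\"ockner and Wang~\cite{RW}.

\begin{definition}[Weak Poincar\'e Inequality]
Let $\bW:(0,\infty)\to\R_+$ be non-increasing, and write
$\osc(g)=\sup g-\inf g$. We say that $\pi$ satisfies a WPI with function $\bW$
if, for all bounded $g\in\mathcal C^\infty(\R^d)$ and all $a>0$,
\begin{equation}\label{eq:wpi}
\var_\pi(g)\le\bW(a)\,\E_\pi[|\nabla g|^2]+a\,\osc(g)^2.\tag{WPI}
\end{equation}
\end{definition}

To compare $R_q$ with $I_q$, one would like to take $g=f^{q/2}$. We will have no
bound on $\sup f$ along LMC, so we truncate $f^q$ at a level $M$. The next
lemma, proved in Appendix~\ref{app:trunc}, says how much mass the truncation may
discard.

\begin{lemma}\label{lem:trunc}
Suppose $\pi$ satisfies \eqref{eq:wpi}, and let $q\ge2$. Let $f=\nu/\pi$ be
positive and $\mathcal C^1$, with $R=R_q(\nu\mmid\pi)$ and $I=I_q(\nu\mmid\pi)$
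finite. Given $a,z>0$, put $M=z/(2a)$ and $\tau=\E_\pi[(f^q-M)_+]$. If
\[
e^R-1\ge z\qquad\text{and}\qquad 8\tau\le\min\{1,(q-1)z\},
\]
then $1-e^{-R}\le q^2\,\bW(a)\,I$.
\end{lemma}

\subsection{R\'enyi Dissipation along Langevin Monte Carlo}
From now on we assume that, for some $s\in(0,1]$ and $L>0$,
\begin{equation}\label{eq:holder}
|\nabla V(x)-\nabla V(y)|\le L|x-y|^s\qquad\text{for all }x,y\in\R^d.
\tag{$s$-H\"older}
\end{equation}
For $\theta\in[0,h]$, let $\nu_{kh+\theta}$ be the law of
$x_k-\theta\nabla V(x_k)+\sqrt{2\theta}\,\xi_k$, so that $\nu_{kh}=\mu_k$. We
abbreviate
\[
f_t=\nu_t/\pi,\qquad R_p(t)=R_p(\nu_t\mmid\pi),\qquad I_p(t)=I_p(\nu_t\mmid\pi).
\]
For $t>0$, the density $\nu_t$ is a Gaussian convolution, so $f_t$ is positive
and $\mathcal C^1$.

\begin{proposition}\label{prop:diss}
Suppose \eqref{eq:holder} holds, and set $\kappa\coloneqq4L^2(2dh)^s$. Let
$p\in[2,\infty)$ satisfy $8p^2\kappa h\le d$ and $R_p(\mu_0\mmid\pi)<\infty$.
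Then, for all $0\le t_1\le t_2$,
\begin{equation}\label{eq:diss}
R_p(t_2)+\frac{2p}{3}\int_{t_1}^{t_2}I_p(t)\,\D t\le R_p(t_1)+p\kappa\,(t_2-t_1).
\end{equation}
\end{proposition}

Along the diffusion one has $R_p'=-pI_p$~\cite{VW}. Thus LMC retains two thirds
of this dissipation and adds error at the constant rate $p\kappa$, whatever the
tails of $\pi$ are. The proof, in Appendix~\ref{app:diss}, rests on the
following observation. Under the tilted law, a step of LMC can be much longer
than $\sqrt{dh}$ only if $I_p$ is large, and then the dissipation pays for the
extra error.

\section{Convergence of Langevin Monte Carlo under Heavy Tails}\label{sec:conv}
Combining the two results above gives the convergence guarantee.

\begin{theorem}\label{thm:main}
Suppose $\pi\propto e^{-V}$ satisfies \eqref{eq:wpi}, and \eqref{eq:holder}
holds with $L\ge1$. Let $2\le q<q'\le\infty$ and $0<\varepsilon\le1/q$, and
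assume $R_{q'}(\mu_0\mmid\pi)<\infty$. Define
$\delta_0\coloneqq\exp((2q-1)R_{q'}(\mu_0\mmid\pi))$ and
\[
b(r)\coloneqq\bW(a(r)),\qquad
a(r)\coloneqq\begin{cases}r&\text{if }q'=\infty,\\
(r/5)^{q'/(q'-q)}&\text{if }q'<\infty.\end{cases}
\]
Let $T\ge1$ be any number such that
\begin{equation}\label{eq:T}
T\ge\frac{3q}{2}\Big\{b\Big(\frac1{4\delta_0}\Big)R_q(\mu_0\mmid\pi)
+b\Big(\frac{\varepsilon}{8\delta_0}\Big)\ln\frac2\varepsilon\Big\}.
\end{equation}
Then, for every integer
\begin{equation}\label{eq:N}
N\ge2dT\Big(\frac{400\,qL^2T}{\varepsilon}\Big)^{1/s},
\end{equation}
\eqref{eq:lmc} with step size $h=T/N$ satisfies
$R_q(\mu_N\mmid\pi)\le\varepsilon$.
\end{theorem}

Let us check that this contains \cite[Theorem~4]{MFH}. That theorem assumes
$q'>2q-1$, $\varepsilon\le1/q$ and $L,T\ge1$. It uses the same $\delta_0$ and
the horizon
\[
T=(2q-1)\Big\{\beta\Big(\frac1{4\delta_0}\Big)R_{2q-1}(\mu_0\mmid\pi)
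+\beta\Big(\frac{\varepsilon}{8\delta_0}\Big)\ln\frac2\varepsilon\Big\},
\]
where, for $r\le1/4$, one has $\beta(r)=b(r)$ if $q'=\infty$ and
$\beta(r)=b(r)\ln(1/a(r))\ge b(r)$ otherwise. Since $2q-1\ge3q/2$ and
$R_{2q-1}\ge R_q$, this horizon satisfies \eqref{eq:T}. The proof in~\cite{MFH}
uses $\beta$ with $2q-1$ in place of $q$ in the exponent. That only increases
$\beta$, so both readings of their statement are covered. Their iteration count
is
\[
N=\Theta_s\Big(\frac{T^{1+1/s}\,d\,q^{1/s}L^{2/s}}{\varepsilon^{1/s}}
\,\max\{1,A_1,A_2\}\Big),
\]
where $A_1$ involves the median of $|x|$ under $\pi$, and $A_2$ involves
$R_2(\mu_0\mmid\hat\pi)$. Condition \eqref{eq:N} admits every $N$ above this
expression with the maximum replaced by $1$ and the implied constant equal to
$2\cdot400^{1/s}$. The remaining hypotheses of~\cite{MFH}, on $\nabla V(0)$, on
the median and on $\hat\pi$, are not needed.

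The proof of Theorem~\ref{thm:main} is in Appendix~\ref{app:main}. It applies
Proposition~\ref{prop:diss} at the order $p=\min\{q',64/\varepsilon\}$ to verify
the tail condition of Lemma~\ref{lem:trunc}, and at the order $q$ to obtain the
decay. Capping $p$ keeps the threshold \eqref{eq:N} free of $q'$ and covers the
case $q'=\infty$.

\subsection{Example: Targets with a Poincar\'e Inequality}
Suppose that $\var_\pi(g)\le\bP\,\E_\pi[|\nabla g|^2]$ for all bounded smooth
$g$. Then the higher order is unnecessary, and the step size need not depend on
the horizon.

\begin{corollary}\label{cor:pi}
Suppose this Poincar\'e inequality and \eqref{eq:holder} hold with
$\bP,L\ge1$. Let $q\ge2$, $\varepsilon\in(0,1]$ and
$R_q(\mu_0\mmid\pi)<\infty$. If $\kappa=4L^2(2dh)^s\le\varepsilon/(2q^2\bP)$,
then
\[
R_q(\mu_N\mmid\pi)\le\varepsilon\qquad\text{for all $N$ with}\qquad
Nh\ge q\bP\big(R_q(\mu_0\mmid\pi)+\ln(1/\varepsilon)\big).
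\]
\end{corollary}

For $s=1$, this asks for
$O\big(q^3\bP^2L^2d\,\varepsilon^{-1}(R_q(\mu_0\mmid\pi)+\ln(1/\varepsilon))\big)$
iterations, whereas the bound of \cite[Theorem~4]{MFH} is quadratic in the
initial divergence. The proof is in Appendix~\ref{app:pi}.

\section{Conclusion}
The convergence of LMC under a WPI follows from one dissipation inequality, used
at two orders, and one truncation. We have not revisited the lower bounds
of~\cite{MFH} or its estimates of $\bW$ for specific targets, which are separate
results. Those estimates can be inserted into Theorem~\ref{thm:main} unchanged.

For heavy-tailed targets our step size still depends on the horizon. Whether LMC
with a fixed step size stays accurate for all large $N$ was left open
in~\cite{MFH}. Corollary~\ref{cor:pi} gives such stability under a Poincar\'e
inequality, but we do not prove it under a WPI.

\appendix
\section{Proofs of Sections~\ref{sec:wpi} and~\ref{sec:conv}}

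\subsection{Proof of Lemma~\ref{lem:trunc}}\label{app:trunc}
Let $F=\E_\pi[f^q]=e^{(q-1)R}$, $\gamma=\frac{q-2}{q-1}$ and
$g=\min\{f^q,M\}^{1/2}$. Then $\E_\pi[g^2]=F-\tau$ and
$\E_\pi[g^{2/q}]\le\E_\pi[f]=1$. H\"older's inequality, followed by the tangent
line bound for the concave function $x^\gamma$ at $x=F$, gives
\[
\E_\pi[g]^2\le\E_\pi[g^{2/q}]^{\frac q{q-1}}\,\E_\pi[g^2]^\gamma
\le(F-\tau)^\gamma\le e^{-R}(F-\gamma\tau).
\]
Consequently,
\begin{equation}\label{eq:var}
\var_\pi(g)\ge(1-e^{-R})(F-\tau)-\frac{\tau}{q-1}.
\end{equation}
Put $D=(1-e^{-R})F$. Since $F\ge e^R$, we have $D\ge e^R-1\ge z$. The hypothesis
on $\tau$ gives $\tau\le F/8$ and $\tau/(q-1)\le D/8$, so $\var_\pi(g)\ge3D/4$.
On the other hand, \eqref{eq:wpi} applies to $g$ by Lemma~\ref{lem:lip}, and
$aM=z/2\le D/2$. Hence
\[
\frac{3D}4\le\bW(a)\,\E_\pi[|\nabla g|^2]+aM\le\bW(a)\,\frac{q^2}{4}FI+\frac D2 .
\]
Rearranging and dividing by $F$ proves the lemma.\qed

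\subsection{Proof of Proposition~\ref{prop:diss}}\label{app:diss}
It suffices to treat $t_1,t_2\in[0,h]$, since $R_p(\mu_1\mmid\pi)$ is then
finite and the argument can be repeated. By Lemma~\ref{lem:reg}, we may assume
that the density $\mu_0$ is bounded and compactly supported. The same lemma
justifies the differentiations and integrations by parts below, and reduces the
claim to
\[
R_p'(t)\le-\tfrac{2p}3I_p(t)+p\kappa\qquad\text{for }0<t<h.
\]

Fix such a $t$. For independent $X\sim\mu_0$ and $\xi\sim\mathcal N(0,\mathrm{Id})$,
define
\[
Y=X-t\nabla V(X)+\sqrt{2t}\,\xi,\qquad U=\nabla\ln f_t(Y),\qquad
W=\nabla V(Y)-\nabla V(X).
\]
The weight $\psi=f_t^{p-1}/\E_\pi[f_t^p]$ satisfies $\E[\psi(Y)]=1$. For random
vectors $A$ and $B$, write
$\langle A,B\rangle_\psi=\E[\psi(Y)\langle A,B\rangle]$, and let $\wn{\cdot}$ be
the associated norm. In this notation $I_p(t)=\wn U^2$.

\medskip\noindent\emph{Step 1: the derivative.}
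Given $X=x$, the density of $Y$ is
\[
k_t(x,y)=(4\pi t)^{-d/2}\exp\big(-|y-x+t\nabla V(x)|^2/(4t)\big),
\]
which satisfies $\partial_tk_t=\dv_y(\nabla_yk_t+k_t\nabla V(x))$. Averaging
over $x$ gives $\partial_t\nu_t=\dv(\nu_t\,\E[U-W\mid Y=\cdot\,])$. Since
$\nabla\psi=(p-1)\psi\nabla\ln f_t$, integration by parts yields
\begin{equation}\label{eq:deriv}
R_p'(t)=\frac{p}{p-1}\int\psi\,\partial_t\nu_t
=-p\,\langle U,U-W\rangle_\psi\le-p\wn U^2+p\wn U\wn W .
\end{equation}

\noindent\emph{Step 2: the length of a step.}
Gaussian integration by parts in $\xi$, with $X$ held fixed, gives
\[
\wn\xi^2=\E\big[\dv_\xi\big(\psi(Y)\,\xi\big)\big]
=d+(p-1)\sqrt{2t}\,\langle\xi,U\rangle_\psi .
\]
By Cauchy--Schwarz, this quadratic relation implies
\begin{equation}\label{eq:noise}
\wn\xi\le\sqrt d+(p-1)\sqrt{2t}\,\wn U .
\end{equation}
Differentiating $k_t$ in $y$ gives Tweedie's formula
$\nabla\ln\nu_t(Y)=-\E[\xi\mid Y]/\sqrt{2t}$. Therefore
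$\nabla V(X)=U-W+\E[\xi\mid Y]/\sqrt{2t}$, and
\[
Y-X=t\,(W-U)+\sqrt{2t}\,\big(\xi-\tfrac12\E[\xi\mid Y]\big).
\]
The weight depends only on $Y$, so $\E[\,\cdot\mid Y]$ is an orthogonal
projection for $\langle\cdot,\cdot\rangle_\psi$. In particular
$\wn{\xi-\frac12\E[\xi\mid Y]}\le\wn\xi$. With \eqref{eq:noise} and $t\le h$, we
obtain
\begin{equation}\label{eq:step}
\wn{Y-X}\le\sqrt{2dh}+h\big(\wn W+(2p-1)\wn U\big).
\end{equation}

\noindent\emph{Step 3: absorbing the error.}
By \eqref{eq:holder} and Jensen's inequality, $\wn W\le L\wn{Y-X}^s$. Insert
\eqref{eq:step}, factor out $L(2dh)^{s/2}=\sqrt\kappa/2$, and use
$(1+x)^s\le1+x$ for $x\ge0$. This gives
\[
\wn W\le\frac{\sqrt\kappa}2+\sqrt{\frac{\kappa h}{8d}}\,
\big(\wn W+(2p-1)\wn U\big).
\]
By assumption $\sqrt{\kappa h/(8d)}\le1/(8p)$. Solving for $\wn W$ and using
$p\ge2$, we find $\wn W\le\frac8{15}\sqrt\kappa+\frac14\wn U$. Since
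$\frac8{15}\sqrt\kappa\,\wn U\le\kappa+\frac1{12}\wn U^2$, it follows that
\[
\wn U\wn W\le\kappa+\tfrac13\wn U^2 .
\]
Substituting this into \eqref{eq:deriv} finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $\Delta=R_{q'}(\mu_0\mmid\pi)$ and $p=\min\{q',64/\varepsilon\}$, so that
$q<p<\infty$. Condition \eqref{eq:N} says that
\begin{equation}\label{eq:budget}
q\kappa T\le\varepsilon/100,\qquad\text{and hence}\qquad p\kappa T\le0.64/q.
\end{equation}
As $L,T\ge1$, we have $2dh\le1$, and so $8h\le4(2dh)^s\le\kappa$. Thus
$8p^2\kappa h\le(p\kappa)^2\le1\le d$, and Proposition~\ref{prop:diss} applies
at both orders $p$ and $q$.

\medskip\noindent\emph{Step 1: order $p$ controls the tail.}
Fix $z\in\{1,\varepsilon/2\}$, and put $r=z/(4\delta_0)$, $a=a(r)$ and
$M=z/(2a)=2\delta_0r/a$. We claim that $\tau_t=\E_\pi[(f_t^q-M)_+]$ satisfies
\begin{equation}\label{eq:tail}
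8\tau_t\le\min\{1,(q-1)z\}\qquad\text{for all }t\in[0,T].
\end{equation}
By \eqref{eq:diss} and \eqref{eq:budget}, $R_p(t)\le\Delta+(\ln2)/q$, so
$\E_\pi[f_t^p]\le2^{p/q}e^{p\Delta}$. Bernoulli's inequality gives
$(x-1)_+\le\frac qp\,x^{p/q}$ for $x\ge0$. Taking $x=f_t^q/M$, we get
\[
\tau_t\le\frac qp\,M^{1-p/q}\,\E_\pi[f_t^p]
\le\frac{2q}{p}\;e^{p\Delta}\delta_0^{1-p/q}\;\Big(\frac ar\Big)^{p/q-1}.
\]
There are two cases.
\begin{itemize}[leftmargin=.2in]
\item If $p=q'$, then $(a/r)^{p/q-1}\le r/5$ by the definition of $a(r)$. Also
$e^{p\Delta}\le\delta_0^{p/q}$. Hence $\tau_t\le2\delta_0r/5=z/10$.
\item If $p=64/\varepsilon$, then $p\ge64q$, so $(2q-1)(p/q-1)\ge p$ and
$e^{p\Delta}\delta_0^{1-p/q}\le1$. Also $a\le r$. Hence
$\tau_t\le2q/p=q\varepsilon/32$.
\end{itemize}
Both bounds imply \eqref{eq:tail}, because $\varepsilon/2\le z\le1$,
$q\varepsilon\le1$ and $q\le2(q-1)$.

\medskip\noindent\emph{Step 2: order $q$ gives the decay.}
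Let $y(t)=R_q(t)-q\kappa t$. By \eqref{eq:budget}, it is enough to show that
$y(T)\le\varepsilon/2$, so suppose that $y(T)>\varepsilon/2$. By
\eqref{eq:diss}, $y$ is non-increasing, $I_q$ is integrable on $[0,T]$, and
$y'\le-\frac{2q}3I_q$ almost everywhere. In particular, $v=e^y-1$ is
non-increasing and $v\ge v(T)>\varepsilon/2$ on $[0,T]$.

Let $z\in\{1,\varepsilon/2\}$ and $b_z=b(z/(4\delta_0))$. Since $R_q\ge y$ and
\eqref{eq:tail} holds, Lemma~\ref{lem:trunc} applies at almost every $t$ with
$v(t)\ge z$. It gives
\[
1-e^{-y}\le1-e^{-R_q}\le q^2b_zI_q\le-\tfrac{3q}2\,b_z\,y' .
\]
Because $(\ln v)'=y'/(1-e^{-y})$, this reads
\begin{equation}\label{eq:ode}
1\le-\tfrac{3q}2\,b_z\,(\ln v)'\qquad\text{almost everywhere on }\{v\ge z\}.
\end{equation}
In particular $b_{\varepsilon/2}>0$. The sets $\{v\ge1\}$ and $\{v<1\}$ are
intervals, possibly empty, that partition $[0,T]$. On the first, $\ln v$ lies in
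$[0,R_q(0)]$. On the second, it lies in $[\ln v(T),0)$, so it falls by less than
$\ln(2/\varepsilon)$. For a non-increasing function $\varphi$, the integral of
$-\varphi'$ over an interval is at most the fall of $\varphi$ there. Integrating
\eqref{eq:ode} with $z=1$ on the first interval and $z=\varepsilon/2$ on the
second therefore gives
\[
T<\frac{3q}2\Big\{b_1R_q(0)+b_{\varepsilon/2}\ln\frac2\varepsilon\Big\},
\]
which contradicts \eqref{eq:T}.\qed

\subsection{Proof of Corollary~\ref{cor:pi}}\label{app:pi}
As above, $8h\le\kappa$ and $q\kappa\le1$, so Proposition~\ref{prop:diss}
applies at order $q$. Inequality \eqref{eq:var} holds for every $M>0$. Combining
it with the Poincar\'e inequality and letting $M\to\infty$ gives
$1-e^{-R_q}\le q^2\bP I_q/4$. At times when $R_q>\varepsilon$, we have
$1-e^{-R_q}\ge\varepsilon/2\ge q^2\bP\kappa$, and hence
\begin{equation}\label{eq:pidecay}
-\frac{2q}3I_q+q\kappa\le-\frac{1-e^{-R_q}}{q\bP}.
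\end{equation}
Suppose that $R_q(t)>\varepsilon$ at $t=Nh$. We claim that $R_q>\varepsilon$ on
all of $[0,t]$. If not, let $t_1=\sup\{u\le t:R_q(u)\le\varepsilon\}$. By
\eqref{eq:diss}, $R_q$ has no upward jumps, so $R_q(t_1)\le\varepsilon$. Then
\eqref{eq:diss} and \eqref{eq:pidecay} on $[t_1,t]$ give
$R_q(t)\le\varepsilon$, a contradiction.

It follows that $\ln(e^{R_q}-1)$ decreases at rate at least $1/(q\bP)$ on
$[0,t]$. It starts below $R_q(0)$ and ends above $\ln\varepsilon$. Thus
$t<q\bP(R_q(0)+\ln(1/\varepsilon))$, which proves the corollary.\qed

\section{Auxiliary Lemmas}
This appendix contains the two routine approximation arguments used above.

\begin{lemma}\label{lem:reg}
Assume the hypotheses of Proposition~\ref{prop:diss}.
\begin{enumerate}[label=(\roman*),leftmargin=.35in]
\item If $\mu_0$ is bounded and compactly supported, then $R_p$ is continuous on
$[0,h]$ and $\mathcal C^1$ on $(0,h)$. Moreover, the weighted norms in
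Appendix~\ref{app:diss} are finite, and the differentiations and integrations by
parts there are valid.
\item If \eqref{eq:diss} holds on $[0,h]$ for all such $\mu_0$, then it holds on
$[0,h]$ whenever $R_p(\mu_0\mmid\pi)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Constants $C$ may depend on everything except $t\in(0,h]$, $y\in\R^d$ and
$x\in\operatorname{supp}\mu_0$. The inequality
$|u+w|^2\ge\frac34|u|^2-3|w|^2$ gives
\[
k_t(x,y)\le Ct^{-d/2}e^{-3|y-x|^2/(16t)}
\le Ct^{-d/2}e^{-|y-x|^2/(32t)}\,e^{-|y|^2/(8h)} .
\]
Since $\mu_0$ is bounded, $\nu_t(y)\le Ce^{-|y|^2/(8h)}$. Next,
\eqref{eq:holder} gives
\[
V(y)\le V(0)+|\nabla V(0)|\,|y|+\frac{L|y|^{1+s}}{1+s}\le C+\frac{|y|^2}{16h}.
\]
The last inequality is automatic for $s<1$. For $s=1$, it holds because
$8p^2\kappa h\le d$ means $Lh\le1/(8p)\le1/16$. Hence $f_t$ is bounded,
uniformly in $t\in[0,h]$.

For $t$ in a compact subset of $(0,h]$, the functions $\partial_t\ln k_t$,
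$\nabla_y\ln k_t$, $\nabla_y^2\ln k_t$, $\nabla V(y)$ and $\nabla\ln f_t$ are
bounded by a constant times $1+|y|^2$. Every integrand in
Appendix~\ref{app:diss} is therefore dominated by a polynomial times a Gaussian.
This proves all the claims except continuity at $0$.

As $t\downarrow0$, the total variation distance between
$\mathcal N(x-t\nabla V(x),2t\,\mathrm{Id})$ and $\mathcal N(x,2t\,\mathrm{Id})$
is $O(\sqrt t)$, uniformly on $\operatorname{supp}\mu_0$. Also
$\mu_0*\mathcal N(0,2t\,\mathrm{Id})\to\mu_0$ in $L^1$. So $f_t\to f_0$ in
$L^1(\pi)$, and by the uniform bound also in $L^p(\pi)$.

(ii) Let $\mu^n=\min\{\mu_0,n\}\mathbf 1_{\{|x|\le n\}}$, whose mass $m_n$
increases to $1$. Put $\nu_0^n=\mu^n$, and
$\nu_t^n=\int k_t(x,\cdot)\,\mu^n(x)\,\D x$ for $t\in(0,h]$. Then
$\nu_t^n\uparrow\nu_t$, so monotone convergence gives
$R_p(\nu_t^n/m_n\mmid\pi)\to R_p(t)$ for every $t\in[0,h]$. These limits are
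finite, by \eqref{eq:diss} for $\mu^n/m_n$ with $t_1=0$. For $t>0$, the gradient
$\nabla_yk_t$ is bounded, so $\nabla\nu_t^n\to\nabla\nu_t$ pointwise. Fatou's
lemma in space gives $I_p(t)\le\liminf_nI_p(\nu_t^n/m_n\mmid\pi)$, and Fatou's
lemma in time passes \eqref{eq:diss} to the limit.
\end{proof}

\begin{lemma}\label{lem:lip}
Suppose $\pi$ satisfies \eqref{eq:wpi}. If $g:\R^d\to[0,\sqrt M]$ is locally
Lipschitz and $\E_\pi[|\nabla g|^2]<\infty$, then
$\var_\pi(g)\le\bW(a)\,\E_\pi[|\nabla g|^2]+aM$ for all $a>0$. A Poincar\'e
inequality extends to such $g$ in the same way.
\end{lemma}

\begin{proof}
Take smooth, compactly supported $\chi_n:\R^d\to[0,1]$ with $\chi_n=1$ on
$\{|x|\le n\}$ and $|\nabla\chi_n|\le1/n$. Then $g\chi_n\to g$ and
$\nabla(g\chi_n)\to\nabla g$ in $L^2(\pi)$. Since the density $\pi$ is locally
bounded, the mollifications of $g\chi_n$ converge to $g\chi_n$ in the same
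sense. They are smooth and take values in $[0,\sqrt M]$. Apply the assumed
inequality to them and pass to the limit.
\end{proof}

\end{document}
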